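\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\maA}{\mathcal A}
\newcommand{\maH}{\mathcal H}
\newcommand{\maO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{eg}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

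\begin{document}

\title{Straight geodesics on curved noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the geodesic flow of a generic smooth conformally flat metric on an irrational noncommutative two-torus. The possible speeds of a singularity form a Cantor set, and at almost every speed singularities travel along straight lines. As an application we obtain Weyl's law with remainder $o(\lambda)$. The proof rests on a result of independent interest: for every irrational parameter, the invertible elements are dense in the self-adjoint part of the smooth rotation algebra, in its smooth topology.
\end{abstract}

\maketitle

\section{Introduction}

On a closed manifold the singularities of a wave move along the Hamiltonian flow of the principal symbol \cite{Hormander}. This ties the spectrum of the Laplacian to the geodesics, as in the theorem of Duistermaat and Guillemin on the remainder in Weyl's law \cite{DG}. For a spectral triple, Connes \cite{Connes} defined the geodesic flow as conjugation by $e^{it|D|}$, and Dave and Kunzinger \cite{DK} developed wavefront sets on which such flows act. Their propagation theorem requires a commutative algebra of principal symbols. They leave open what the conjugation does in general, and they expect some form of propagation on the noncommutative torus. The flow has been computed for flat noncommutative tori and almost commutative manifolds \cite{HM}, and for Riemannian foliations \cite{Kordyukov}. In these cases $|D|$ has a scalar principal symbol.

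The basic example in which it does not is the curved torus of Connes and Tretkoff \cite{CT}. A metric is a smooth positive invertible element $k$ of the rotation algebra $A_\theta$, and its Laplacian is $P^2=k(\delta_1^2+\delta_2^2)k$. The curvature \cite{CM} and the leading term in Weyl's law \cite{FK} are known; see \cite{MXZ,Ponge} for recent Weyl laws in related settings. However, the principal symbol $k|\xi|$ of $P$ need not have any eigenvalues, so there is no Hamiltonian to follow. To our knowledge the geodesic flow has not been determined for any such metric beyond those that reduce to commutative ones.

In this paper we determine it for every irrational $\theta$ and all $k$ in a dense $G_\delta$ subset of the smooth metrics. Write $\gamma_t(T)=e^{itP}Te^{-itP}$, let $\omega=\delta/|\delta|$ be the direction of the momentum, and let $M_c$ be right multiplication by the monomial $U^c$. We prove (Theorems \ref{generic} and \ref{egorov}) that
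\begin{equation}\label{main}
\gamma_t(k)\equiv k,\qquad \gamma_t(\omega)\equiv\omega,\qquad \gamma_t(M_c)\equiv e^{it\,k\,c\cdot\omega}M_c ,
\end{equation}
where $\equiv$ is equality in the $L^2$ sense of the noncommutative integral. Thus geodesics are straight lines of constant speed, and the speeds form the spectrum of $k$, which is a Cantor set. In particular the flow is not ergodic. On the commutative torus \eqref{main} holds only when $k$ is constant. Behind \eqref{main} lies a propagation theorem with errors of infinite order (Theorem \ref{propagation}). It also gives an analogue of the Duistermaat--Guillemin theorem: for the same metrics, the number of eigenvalues of $P$ up to $\lambda$ is
\[
N(\lambda)=\pi\tau(k^{-2})\lambda^2+o(\lambda)
\]
(Theorem \ref{weyl}). All of this applies to the explicit Harper metrics as well, and for them we also obtain a Poisson relation.

The main step concerns the algebra alone. We show that a generic smooth self-adjoint element of $A_\theta$ has Cantor spectrum (Theorem \ref{cantor}). In the norm topology such statements follow from real rank zero \cite{BKR,EE}; see also \cite{ABD}. Norm approximation is of no use here, because geodesics depend on the derivatives of the metric. In stronger topologies Cantor spectrum is known for particular classes, such as the almost Mathieu operator \cite{AJ} and analytic Schr\"odinger operators with positive Lyapunov exponent and typical frequency \cite{GS}. Our theorem concerns the whole smooth algebra and needs no arithmetic condition.

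We study the determinant of a trigonometric polynomial under complex translations. By a theorem of Avila, Jitomirskaya and Sadel \cite{AJS} its logarithm is piecewise affine with integer slopes. This is the analogue of the Ronkin function of an amoeba \cite{FPT}. The use of such slopes to stratify parameter space is due to Avila \cite{Avila}, and related links between determinants and Lyapunov exponents appear in \cite{Deninger,GJYZ}. The new observation is that averaging the Hessian of the logarithm of the determinant over inner automorphisms yields the square of the slope. This opens gaps, and it also shows that at almost every speed the force on a wave has only one possible direction. The analysis in the last section follows Ivrii's method of microhyperbolicity \cite{Ivrii} and the Tauberian argument of \cite{DG}.

Some restriction on $k$ is necessary (Example \ref{band}). For a generic metric we do not know whether the null set of exceptional speeds is empty, and we do not treat metrics that are not conformally flat.

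\section{Algebraic basics}

Here we fix notation and state the results that we quote.

Throughout, $\theta$ is irrational and $A_\theta$ is generated by unitaries with $U_1U_2=e^{2\pi i\theta}U_2U_1$. It is simple and has a faithful trace $\tau$. For $c\in\ZZ^2$ put $U^c=U_1^{c_1}U_2^{c_2}$. These monomials form an orthonormal basis of $\maH=L^2(A_\theta,\tau)$. Set
\[
\alpha_x(U^c)=e^{ic\cdot x}U^c,\qquad \delta_jU^c=c_jU^c,\qquad \nabla=(i\delta_1,i\delta_2).
\]
We write $\maA_0$ for the algebra of trigonometric polynomials, and $\maA$ for the Fr\'echet algebra of elements with rapidly decreasing Fourier coefficients. The latter is closed under inversion in $A_\theta$. A \emph{metric} is a positive invertible $k\in\maA$, so the metrics form an open subset of the self-adjoint part $\maA^{\sa}$. For self-adjoint $a$, let $\mu_a$ be its spectral measure with respect to $\tau$.

We need three standard facts. First, for $a\in A_\theta$,
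\begin{equation}\label{average}
n^{-2}\sum_{0\le c_1,c_2<n}U^ca(U^c)^*\longrightarrow\tau(a)1\quad\text{in norm},
\end{equation}
as one checks on monomials. Second, for invertible $w\in\maA$ the vector $\tau(w^{-1}\delta w)$ depends only on the class of $w$ in $K_1(A_\theta)$. It therefore lies in $\ZZ^2$, because $U_1$ and $U_2$ generate that group \cite{PV}. Third, the Fuglede--Kadison determinant $\log\det w=\tau(\log|w|)$ satisfies
\begin{equation}\label{detseries}
\log\det(w+b)=\log\det w+\Re\tau\bigl(\log(1+w^{-1}b)\bigr)
\end{equation}
for invertible $w$ and small $b$, and $\log\det$ is subharmonic along holomorphic families in $A_\theta$ \cite{Brown}.

\begin{definition}\label{rectilinear}
For $k\in\maA^{\sa}$ and $s\in\RR$, the set of \emph{currents} is
\[
F_k(s)=\{\rho(\nabla k)\mid \rho\text{ a state of }A_\theta,\ \rho((k-s)^2)=0\}\subset\RR^2 .
\]
We call $s$ \emph{regular} if $F_k(s)$ is contained in a line through the origin. We call $k$ \emph{rectilinear} if $\spec k$ is totally disconnected and $\mu_k$-almost every $s$ is regular.
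\end{definition}

\begin{eg}\label{band}
If $k=f(U_1)$, then $P^2$ has the same matrix as the Laplacian of a commutative torus of revolution. Every $s$ is regular, but $\spec k$ is an interval, and \eqref{main} fails unless $f$ is constant. Choose $f$ so that the torus contains an equatorial band of the round sphere. A fixed proportion of the spherical harmonics of degree $l$ concentrate in the band and give quasimodes with the same eigenvalue. Hence Weyl's law with remainder $o(\lambda)$ fails too.
\end{eg}

For each $\phi\in\RR$, the formulas $(U_1\psi)_n=\psi_{n+1}$ and $(U_2\psi)_n=e^{i\phi+2\pi in\theta}\psi_n$ define a faithful representation on $\ell^2(\ZZ)$. Write $p\in\maA_0$ as $\sum_ja_j(U_2)U_1^j$ with Laurent polynomials $a_j$, and suppose that at least two of them are nonzero. For $y_2\in\RR$ consider the recurrence
\begin{equation}\label{recurrence}
\sum_ja_j\bigl(e^{y_2+i\phi+2\pi in\theta}\bigr)\psi_{n+j}=0,\qquad n\in\ZZ .
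\end{equation}
Its companion matrices form a cocycle over the rotation by $2\pi\theta$, and the logarithms of the norms of this cocycle and of its inverse are integrable. We call its Lyapunov exponents the \emph{exponents of $p$ at height $y_2$}. They are continuous in $y_2$. Indeed, after multiplication by the leading coefficient the cocycle is entire, and the sum of its $j$ largest exponents is then a finite convex function of $y_2$.

\begin{theo}[{\cite[Theorems 1.2 and 1.3]{AJS}}]\label{AJS}
Let $B$ be a real analytic cocycle of invertible complex matrices over an irrational rotation of the circle. For all sufficiently small $t\ne0$ the cocycle $B(\cdot+it)$ has the following property. Whenever its $j$-th Lyapunov exponent exceeds the next one, it has a continuous invariant splitting $E^+\oplus E^-$ in which $E^+$ has dimension $j$ and dominates $E^-$.
\end{theo}

\section{Determinants and generic spectra}

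We now prove that gaps are dense for a generic smooth element. For $y\in\RR^2$ let $p\mapsto p_y$ be the automorphism of $\maA_0$ that sends $U^c$ to $e^{c\cdot y}U^c$. Note that $(p_y)^*=(p^*)_{-y}$. For $0\neq p\in\maA_0$ put
\[
R_p(y)=\log\det p_y,\qquad \Omega_p=\{y\mid p_y\text{ is invertible}\}.
\]
The set $\Omega_p$ is open. By \eqref{detseries}, the gradient of $R_p$ at $y\in\Omega_p$ is the integer vector $\tau(p_y^{-1}\delta p_y)$. It is locally constant on $\Omega_p$, and we call it the \emph{slope} at $y$.

\begin{prop}\label{dense}
The set $\Omega_p$ is dense in $\RR^2$.
\end{prop}

\begin{proof}
This is clear if only one $a_j$ is nonzero. Otherwise, for all but finitely many heights $y_2$, the two extreme coefficients in \eqref{recurrence} have no zeros, and the cocycle is analytic and invertible. So the conclusion of Theorem \ref{AJS} holds at a dense set of heights. Fix such a height, and let $y_1$ differ from all the exponents.

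Take the continuous splitting which separates the exponents above $y_1$ from those below it; one summand may be zero. Over a uniquely ergodic base, the top exponent of a continuous cocycle bounds its growth rate uniformly \cite{Furman}. We apply this on $E^-$, and to the inverse cocycle on $E^+$. It follows that the cocycle multiplied by $e^{-y_1}$ has an exponential dichotomy.

Now $p_y\psi=0$ says exactly that $e^{ny_1}\psi_n$ solves \eqref{recurrence}. The dichotomy therefore gives a unique solution $\psi\in\ell^2(\ZZ)$ of $p_y\psi=f$ for each $f\in\ell^2(\ZZ)$. Since the representation is faithful, $p_y$ is invertible in $A_\theta$.
\end{proof}

\begin{prop}\label{affine}
The function $R_p$ is finite and convex, and locally it is the maximum of finitely many affine functions with integer slopes. A point $y$ lies in $\Omega_p$ if and only if $R_p$ is affine near $y$. In that case the Fourier coefficients of $p_y^{-1}$ decay exponentially.
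\end{prop}

\begin{proof}
Complex values of $y$ make sense in $p_y$, and the determinant depends only on $\Re y$ because $\alpha_x$ preserves $\tau$. Subharmonicity thus gives convexity. The function is finite on $\Omega_p$, hence everywhere. Its slopes on $\Omega_p$ are locally bounded, and a supporting affine function is determined by its slope. Since $\Omega_p$ is dense, the first assertion follows.

Suppose that $y,y'\in\Omega_p$ have the same slope $m$, and let $b\in\maA_0$. For small complex $t$ both points still have slope $m$ for $p+tb$, so by convexity
\[
R_{p+tb}(y)-m\cdot y=R_{p+tb}(y')-m\cdot y'.
\]
Differentiating in $t$ gives $\tau(p_y^{-1}b_y)=\tau(p_{y'}^{-1}b_{y'})$. Hence there is one sequence $g$ such that
\[
p_y^{-1}=\sum_c g(c)e^{c\cdot y}U^c
\]
at all points of $\Omega_p$ with slope $m$. These points form an open set, which gives the exponential decay. The series then converges absolutely on the convex hull of this set, and it inverts $p_y$ there. If $R_p$ is affine near $y$, then $y$ lies in such a convex hull by Proposition \ref{dense}.
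\end{proof}

\begin{definition}
The \emph{polygon} $\Pi(p)$ is the subdifferential of $R_p$ at $0$.
\end{definition}

This is the convex hull of finitely many lattice points, and near the origin
\[
R_p(y)=R_p(0)+\max_{q\in\Pi(p)}q\cdot y .
\]
If $p$ is self-adjoint, then $R_p$ is even and $\Pi(p)=-\Pi(p)$. In this case $p$ is invertible exactly when $\Pi(p)=\{0\}$. If moreover $p$ is not constant, then $\mu_p$ has no atoms, because $R_{p-E}(0)=\int\log|s-E|\,d\mu_p(s)$ is finite for every $E$.

\begin{lem}\label{semi}
There is a finite set $Y\subset\Omega_p$, containing a point of slope $m$ for every vertex $m$ of $\Pi(p)$, with the following property. If $b\in\maA_0$ and $\max_{y\in Y}\|b_y\|$ is small enough, then $Y\subset\Omega_{p+b}$ with the same slopes, and $\Pi(p+b)\subset\Pi(p)$. If in addition the slope $m$ at $y\in Y$ belongs to $\Pi(p+b)$, then
\begin{equation}\label{contact}
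R_{p+b}(0)=R_{p+b}(y)-m\cdot y .
\end{equation}
\end{lem}

\begin{proof}
For $y\in\Omega_p$ near $0$, with slope $m_y$, the half-plane $\{q\mid q\cdot y\le m_y\cdot y\}$ supports $\Pi(p)$. The directions of such $y$ are dense. So we can choose $Y$ such that every vertex occurs as a slope and the intersection of these half-planes has the same lattice points as $\Pi(p)$. Invertibility and slopes persist under small perturbations. By monotonicity of the subdifferential, $\Pi(p+b)$ lies in the same half-planes, and its vertices are lattice points. Finally, \eqref{contact} holds because $m$ is a subgradient both at $0$ and at $y$.
\end{proof}

For $y\in\Omega_p$ consider the symmetric bilinear form on $\maA_0$ given by
\[
H_{p,y}(b,b')=\tau\bigl(p_y^{-1}b_y\,p_y^{-1}b'_y\bigr).
\]
By \eqref{detseries}, the second derivative of $R_{p+tb}(y)$ at $t=0$ is $-\Re H_{p,y}(b,b)$. If $b$ is self-adjoint, then
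\[
2\Re H_{p,y}(b,b)=(H_{p,y}+H_{p^*,-y})(b,b).
\]
The next lemma recovers the slope, up to sign, from this Hessian.

\begin{lem}\label{hessian}
Let $y\in\Omega_p$ have slope $m$, let $e\in\RR^2$, and put $a=e\cdot\delta p$. The averages
\[
\langle H_{p,y}\rangle_n=n^{-2}\sum_{0\le c_1,c_2<n}H_{p,y}\bigl(aU^c,a(U^c)^*\bigr)
\]
are bounded by $\|p_y^{-1}\|^2\|a_y\|^2$ and converge to $(e\cdot m)^2$.
\end{lem}

\begin{proof}
Put $w=p_y^{-1}a_y$. The factors $e^{\pm c\cdot y}$ cancel, so the summand equals $\tau(wU^cw(U^c)^*)$. By \eqref{average} the limit is $\tau(w)^2$, and $\tau(w)=e\cdot m$.
\end{proof}

\begin{theo}\label{cantor}
The invertible elements are dense in the Fr\'echet space $\maA^{\sa}$. The spectrum is a Cantor set for all elements of a dense $G_\delta$ subset of $\maA^{\sa}$.
\end{theo}

\begin{proof}
Suppose that a nonempty open set $\maO\subset\maA^{\sa}$ contains no invertible element. Among the nonconstant polynomials in $\maO$, choose $p$ whose polygon has the fewest lattice points. Then $\Pi(p)$ has a vertex $m\ne0$. Let $y\in Y$ have slope $m$. By Lemma \ref{semi} and minimality, there is an open interval $I\ni0$ such that for every $b\in\maA_0^{\sa}$,
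\begin{equation}\label{identity}
R_{p-E+tb}(0)=R_{p-E+tb}(y)-m\cdot y\qquad(E\in I,\ |t|<t_b).
\end{equation}
Here $t_b>0$ depends on $b$, but $I$ does not. We shrink $I$ so that $(p_{\pm y}-E)^{-1}$ is bounded on it.

We recall a fact about boundary values \cite[Theorem 3.1.11]{Hormander}. Let $f$ be holomorphic off the real axis, with $|f(z)|\le C|\Im z|^{-2}$, and let $\varphi$ be a test function. Then $\int f(E\pm i\ep)\varphi(E)\,dE$ converges as $\ep\downarrow0$, at a rate depending only on $C$ and $\varphi$. The limit is the integral of $f$ over a half-plane against a fixed compactly supported function of size $O(|\Im z|^2)$.

For $\varphi\in C_c^\infty(I)$, the functions
\[
t\longmapsto\int\varphi(E)\,R_{p+tb-E-i\ep}(0)\,dE
\]
converge pointwise, as $\ep\downarrow0$, to the same integral with $\ep=0$. Their second derivatives converge uniformly, because $H_{p+tb-z,0}(b,b)$ is holomorphic in $z$ and bounded by $\|b\|^2|\Im z|^{-2}$. So we may differentiate \eqref{identity} twice at $t=0$. After polarization we obtain, for all $b,b'\in\maA_0$,
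\[
(H_{p-E-i0,0}+H_{p-E+i0,0})(b,b')=(H_{p-E,y}+H_{p-E,-y})(b,b')
\]
as distributions in $E\in I$.

Now take the averages of Lemma \ref{hessian}. The element $a=e\cdot\delta p$ is the same in all four terms. For nonreal $z$, the slope of $p-z$ at $0$ vanishes, since $tp-z$ is invertible for $0\le t\le1$. Hence $\langle H_{p-z,0}\rangle_n\to0$, with a bound $C|\Im z|^{-2}$ independent of $n$. By dominated convergence the averages of the left side tend to zero as distributions. Those of the right side tend boundedly to $2(e\cdot m)^2$. As $e$ is arbitrary, $m=0$, which is a contradiction.

Thus for each rational $E$ the condition $E\notin\spec k$ defines an open dense set, and a generic spectrum is totally disconnected. The largest atom of $\mu_k$ is upper semicontinuous in $k$ and vanishes for nonconstant polynomials. So a generic $\mu_k$ has no atoms, and its support $\spec k$ has no isolated points.
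\end{proof}

\section{Some considerations on currents}

A current will be the force that acts on a wave. In this section we show that the polygon restricts its direction, and that the polygon is generically a segment or a point at most energies.

Let $p=\sum_j a_j(U_2)U_1^j\in\maA_0^{\sa}$, and let $\rho$ be a state with $\rho(p^2)=0$. For a continuous function $g$ on the unit circle put $g_l(z)=g(e^{2\pi il\theta}z)$. Define $S_jg$, for $j\in\ZZ$, by $S_0g=0$ and $S_{j+1}g-S_jg=g_j$. Then
\begin{equation}\label{flux}
\nu(g)=i\sum_j\rho\bigl(a_j(U_2)\,(S_jg)(U_2)\,U_1^j\bigr)
\end{equation}
is a complex measure on the circle, of total mass $\rho(\nabla_1p)$. Moreover,
\[
\nu(g_1-g)=\rho(i[p,g(U_2)])=0 .
\]
So $\nu$ is invariant under an irrational rotation, and it equals $\rho(\nabla_1p)$ times the normalized Haar measure. The following lemma is a version of the Ishii--Pastur argument.

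\begin{lem}\label{ishii}
If no exponent of $p$ at height $0$ vanishes, then $\rho(\nabla_1p)=0$.
\end{lem}

\begin{proof}
Let $\Psi$ be the cyclic vector in the GNS representation of $\rho$, so that $p\Psi=0$. The absolutely continuous subspace of $U_2$ is invariant under $U_1^{\pm1}$, and hence reduces $A_\theta$. The component $\Psi'$ of $\Psi$ in it therefore satisfies $p\Psi'=0$.

Represent this subspace by Hilbert space valued $L^2$ functions of $\phi$, on which $U_2$ acts as $e^{i\phi}$. Put $\psi_n(\phi)=(U_1^n\Psi')(\phi)$. The equations $U_1^np\Psi'=0$ say that $\psi(\phi)$ solves \eqref{recurrence} at height $0$ for almost every $\phi$. The integral $\int\|\psi_n(\phi)\|^2d\phi$ is independent of $n$, so $\psi(\phi)$ grows at most polynomially for almost every $\phi$. By the theorem of Oseledets, every nonzero solution grows exponentially in at least one direction. Hence $\Psi'=0$.

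As $\Psi$ is cyclic, $U_2$ has purely singular spectrum. By \eqref{flux} the measure $\nu$ is then singular. Being a multiple of Haar measure, it vanishes.
\end{proof}

\begin{prop}\label{line}
Let $p\in\maA_0^{\sa}$ be nonconstant. If $\Pi(p-s)$ lies in a line, then $s$ is regular for $p$.
\end{prop}

\begin{proof}
We may take $s=0$. The line can be chosen rational, so after a change of generators by $SL_2(\ZZ)$ it is the second axis. We show that $\rho(\nabla_1p)=0$. This is trivial if $p$ is a function of $U_2$, so assume it is not.

Near the origin $R_p$ is a constant plus a multiple of $|y_2|$. By Proposition \ref{affine} there is $\ep>0$ such that $y\in\Omega_p$ whenever $|y_1|<\ep$ and $0<|y_2|<\ep$.

For such $y$, the number $y_1$ is not an exponent at height $y_2$. Otherwise the theorem of Oseledets would give a nonzero sequence $\psi$ of subexponential growth with $p_y\psi=0$. This is impossible, because $p_y^{-1}$ has exponentially decaying coefficients and can be applied to the equation. By continuity no exponent at height $0$ lies in $(-\ep,\ep)$, and Lemma \ref{ishii} applies.
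\end{proof}

\begin{theo}\label{generic}
The rectilinear metrics contain a dense $G_\delta$ subset of the space of smooth metrics.
\end{theo}

\begin{proof}
Put
\[
w(k,s)=\min_{|e|=1}\ \max_{v\in F_k(s)}|e\cdot v|,
\]
with value $0$ if $F_k(s)$ is empty. It vanishes exactly when $s$ is regular, and it is bounded locally uniformly in $k$. By compactness of the state space, $w$ is upper semicontinuous in $(k,s)$. Since $\mu_k$ is weakly continuous in $k$, the function $k\mapsto\int w(k,s)\,d\mu_k(s)$ is upper semicontinuous too. In view of Theorem \ref{cantor} and Baire's theorem, it suffices to find arbitrarily small values of this function in every open set.

For a nonconstant $p\in\maA_0^{\sa}$, let $Z_n(p)$ be the set of $E$ such that $\Pi(p-E)$ is two-dimensional and has at least $n$ lattice points. By Lemma \ref{semi} this set is compact, and it is empty for large $n$. By Proposition \ref{line}, $w(p,\cdot)$ vanishes outside $Z_1(p)$. By descending induction on $n$, it is thus enough to prove the following claim.
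\begin{quote}
If $\mu_p(Z_{n+1}(p))<\ep$, then there are polynomials $p'$ arbitrarily close to $p$ with $\mu_{p'}(Z_n(p'))<\ep$.
\end{quote}

Choose an open set $O\supset Z_{n+1}(p)$ with $\mu_p(\overline O)<\ep$, and a compact interval $I$ containing $\spec p$ in its interior. Cover $I\setminus O$ by finitely many intervals $I_i$ with centres $E_i\notin O$. We take them so short that Lemma \ref{semi}, applied to $p-E_i$, covers $p+b-E$ for $E$ near $\overline{I_i}$ and all $b$ small at the relevant points $y$.

If $E\in I_i\cap Z_n(p+b)$, then $\Pi(p+b-E)=\Pi(p-E_i)$, and this polygon is two-dimensional. For each $i$ with a two-dimensional polygon, pick vertices $m,m'$ with $m'\neq\pm m$, and corresponding points $y,y'$. By \eqref{contact}, such an $E$ is a zero of
\[
f_i(b,E)=\bigl(R_{p+b-E}(y)-m\cdot y\bigr)-\bigl(R_{p+b-E}(y')-m'\cdot y'\bigr).
\]
This function is real analytic when $b$ ranges over a finite-dimensional space.

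There is $b_i\in\maA_0^{\sa}$ such that $t\mapsto f_i(tb_i,E_i)$ does not vanish identically near $0$. For otherwise
\[
H_{p-E_i,y}+H_{p-E_i,-y}=H_{p-E_i,y'}+H_{p-E_i,-y'} ,
\]
and Lemma \ref{hessian} would give $(e\cdot m)^2=(e\cdot m')^2$ for all $e$, that is, $m'=\pm m$.

Hence the real span of the $b_i$ contains arbitrarily small $b$ with $f_i(b,E_i)\ne0$ for all these $i$. For $p'=p+b$, each $f_i(b,\cdot)$ has finitely many zeros in $I_i$, so $Z_n(p')\setminus O$ is finite. The measure $\mu_{p'}$ has no atoms, and $\mu_{p'}(\overline O)<\ep$ for small $b$. This proves the claim.
\end{proof}

\begin{eg}\label{harper}
Consider the Harper metrics
\[
k=C+U_1+U_1^*+\beta(U_2+U_2^*),\qquad \beta>0,\quad C>2+2\beta .
\]
Their spectra are Cantor sets for every irrational $\theta$ \cite{AJ}. We claim that every $s$ is regular.

For $\beta>1$ the exponents of $k-s$ at height $0$ have modulus at least $\log\beta$ by Herman's bound \cite{Herman}, and Lemma \ref{ishii} applies. For $\beta<1$ we exchange the generators.

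For $\beta=1$ we use the generators $U_1$ and $V=U_2U_1^*$, in the spirit of the chiral gauge of \cite{JK}. Then $k=C+(1+V)U_1+U_1^*(1+V^*)$, and \eqref{flux} gives
\[
|\nu(g)|\le2\sup_{|z|=1}|(1+z)g(z)| .
\]
The function $|1+z|^{-1}$ is not integrable on the circle, and $\nu$ is a multiple of Haar measure. So $\nu=0$, and one component of every current vanishes.
\end{eg}

\section{Propagation of singularities}

We finally turn to the wave equation of a metric $k$. It is convenient to rewrite it as a differential equation with operator coefficients on the ordinary torus $\TT^2=\RR^2/2\pi\ZZ^2$. To a Hilbert--Schmidt operator $T$ on $\maH$ we attach the $\maH$-valued function
\[
K_T(x)=(2\pi)^{-2}\sum_c\alpha_x(TU^c)\,(U^c)^* .
\]
Evaluation on matrix units shows that $T\mapsto2\pi K_T$ is unitary onto $L^2(\TT^2;\maH)$, and that
\begin{equation}\label{kernel}
\begin{gathered}
K_{aT}=\alpha_x(a)K_T,\qquad K_{\delta_jT}=D_{x_j}K_T,\qquad K_{M_cTM_c^*}=e^{ic\cdot x}K_T,\\
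\Tr T=(2\pi)^2\,\tau(K_T(0)),
\end{gathered}
\end{equation}
the last formula for smoothing $T$. So $P^2$ corresponds to
\[
L=k(x)\,|D_x|^2\,k(x),\qquad k(x)=\alpha_x(k),
\]
which we consider on $L^2(\RR^2;\maH)$.

We use semiclassical pseudodifferential operators with $A_\theta$-valued symbols, on $\RR^2$ and on $\TT^2$. The composition formula, $L^2$ boundedness, G{\aa}rding's inequality for strictly positive symbols and the functional calculus hold as for scalar symbols \cite[Chapters 7, 8 and 13]{DS}. In particular, let $\varphi\in C_c^\infty([0,\infty))$ be constant near $0$. Then $\varphi(h\sqrt L)$ has a left symbol $\sigma\sim\sum h^j\sigma_j$, rapidly decreasing in $\xi$, with
\[
\sigma_0=\varphi(k(x)|\xi|).
\]
All $\sigma_j$ vanish where $|\xi|\spec k$ misses $\supp\varphi$. Also $\sigma_1$ is odd in $\xi$, because the symbol of $h^2L$ and the composition formula are invariant under $(h,\xi)\mapsto(-h,-\xi)$.

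\begin{definition}
Let $J\subset(0,\infty)$ be a compact interval. A \emph{wave with spectrum in $J$} is a family $u(t)=e^{-it\sqrt L}u(0)$, depending on $h$, whose norm is bounded by a power of $1/h$ and which satisfies $u=1_J(h\sqrt L)u$. It \emph{lies in} a closed set of frequencies $\xi$, or of positions $x$, if $\psi(hD)u$, respectively $\psi(x)u$, is $O(h^\infty)$ for every $\psi\in C_b^\infty$ supported at positive distance from the set. Such statements are meant uniformly for $t$ in the interval considered.
\end{definition}

By the functional calculus, every such wave lies in the compact set
\[
\Xi_J=\{\xi\mid |\xi|\spec k\cap J\ne\emptyset\}.
\]
It solves $hD_tu+Qu=0$ with $Q=\varphi(h\sqrt L)$, where $\varphi$ is real and $\varphi(E)=E$ on a large interval around $J$. The principal symbol $q$ of $Q$ equals $k(x)|\xi|$ near $\Xi_J$. We say that a state is \emph{supported in} a closed set if the measure that it induces on $\spec k$ is.

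\begin{lem}\label{halfspace}
Let $u$ be a wave with spectrum in $J$ that lies in a compact set $\Xi\subset\Xi_J$ for $0\le t\le T$. Let $\ell$ be a linear function of $x$, or a smooth function of $\xi$ with bounded derivatives. The Poisson bracket $\{q,\ell\}$ at $x=0$ is then
\[
k\,\frac{\xi}{|\xi|}\cdot\partial_x\ell\qquad\text{or}\qquad-|\xi|\,\nabla k\cdot\partial_\xi\ell .
\]
Suppose that $\rho(\{q,\ell\})<v$ for all $\xi\in\Xi$ and all states $\rho$ supported in $|\xi|^{-1}J$. If $u(0)$ lies in $\{\ell\le\ell_0\}$, then $u(t)$ lies in $\{\ell\le\ell_0+vt\}$ for $0\le t\le T$.
\end{lem}

\begin{proof}
Let $\kappa\ge0$ vanish exactly on $J$, with $1-\kappa\in C_c^\infty(0,\infty)$. We use the compactness of the state space and then apply $\alpha_x$. This gives $v'<v$, a constant $C$, and a function $0\le\psi\in C_b^\infty$ vanishing near $\Xi$, such that for all $(x,\xi)$
\begin{equation}\label{garding}
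\{q,\ell\}\le v'+C\kappa(k(x)|\xi|)+C\psi(\xi).
\end{equation}

Let $g(r)=e^{-1/r}$ for $r>0$ and $g(r)=0$ otherwise. For $\eta>0$, let $G_\eta$ and $B_\eta$ be the operators obtained by applying $g$ and $(2gg')^{1/2}$ to $\ell-\ell_0-vt-\eta$. Their symbols are scalar, and the symbol of $G_{\eta/2}$ is bounded below near their supports. Hence
\[
\frac d{dt}\|G_\eta u\|^2=\Re\langle(\Op\{q,\ell\}-v)B_\eta u,B_\eta u\rangle+O(h)\|G_{\eta/2}u\|^2+O(h^\infty).
\]
By \eqref{garding} and G{\aa}rding's inequality, the first term on the right is at most
\[
C\langle(\kappa(h\sqrt L)+\psi(hD))B_\eta u,B_\eta u\rangle
\]
for small $h$. Here $\psi(hD)B_\eta u=O(h^\infty)$. Also $\kappa(h\sqrt L)B_\eta u=[\kappa(h\sqrt L),B_\eta]u$ has norm at most $Ch\|G_{\eta/2}u\|+O(h^\infty)$. Since $G_\eta u(0)=O(h^\infty)$, we get
\[
\sup_t\|G_\eta u\|^2\le C_\eta h\sup_t\|G_{\eta/2}u\|^2+O(h^\infty).
\]
Iterating this inequality gives $G_\eta u=O(h^\infty)$ for every $\eta>0$.
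\end{proof}

The same holds backwards in time, with the sign of the bracket reversed. With $\Xi=\Xi_J$ and $v$ large, the lemma says that waves move with \emph{finite speed}, in $x$ and in $\xi$.

\begin{theo}\label{propagation}
Let $\spec k$ be totally disconnected and let $s_0>0$ be regular. Let $\xi_0\neq0$, and put $\omega_0=\xi_0/|\xi_0|$ and $E_0=s_0|\xi_0|$. For all $T,\ep>0$ there is $\eta>0$ with the following property. If a wave has spectrum in $J=[E_0-\eta,E_0+\eta]$ and lies at $t=0$ in $\{|x-x_0|\le\eta\}$ and in $\{|\xi-\xi_0|\le\eta\}$, then for $|t|\le T$ it lies in
\[
\{|x-x_0-ts_0\omega_0|\le\ep\}\qquad\text{and in}\qquad\{|\xi-\xi_0|\le\ep\}.
\]
\end{theo}

\begin{proof}
Choose $s_-<s_0<s_+$ outside $\spec k$ and close to $s_0$. For small $\eta$, the set $\Xi_J$ misses the two circles $|\xi|=E_0/s_\pm$. So its part between these circles has positive distance from the rest. Apply finite speed to $\ell=\pm|\xi|$, smoothed near the origin, on finitely many successive short time intervals. This shows that the wave stays in the thin annulus between the circles.

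The states occurring in Lemma \ref{halfspace} are now supported close to $s_0$. Let $e$ be a unit vector orthogonal to $F_k(s_0)$. By compactness of the state space, $|\rho(e\cdot\nabla k)|$ is as small as we wish for all these states, once $s_\pm-s_0$ and $\eta$ are small enough. The lemma with $\ell=\pm e\cdot\xi$ therefore confines the wave, for $|t|\le T$, to an arbitrarily thin strip around the line $e\cdot\xi=e\cdot\xi_0$.

This line meets the circle $|\xi|=|\xi_0|$ in $\xi_0$ and in at most one other point. The intersection of the strip and the annulus lies arbitrarily close to these points. By finite speed again, the wave cannot jump from one to the other. Hence it stays as close to $\xi_0$ as we wish.

Consequently $\rho(k)\,\xi/|\xi|$ is as close to $s_0\omega_0$ as we wish, for all the frequencies and states that occur. The lemma with $\ell=\pm x_1,\pm x_2$ gives the assertion about the position.
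\end{proof}

We shall apply this to the operators
\[
A_t=e^{-itP}\chi(hP)\,b(h\delta),\qquad \chi\in C_c^\infty(0,\infty),\quad b\in C_c^\infty(\RR^2\setminus0).
\]
By \eqref{kernel} and Poisson summation, $K_{A_t}$ is the periodization of the wave
\begin{equation}\label{wave}
u(t)=e^{-it\sqrt L}\chi(h\sqrt L)\,\check b_h,\qquad \check b_h(x)=(2\pi h)^{-2}\int e^{ix\cdot\xi/h}b(\xi)\,d\xi\cdot1 .
\end{equation}
At $t=0$ this wave lies at $x=0$ and in $\supp b$. Each commutator of $Q$ with a coordinate $x_j$ gains a factor $h$. So $\|x^\beta(hD)^{\beta'}u(t)\|=O(h^{-1})$ for bounded $t$ and all $\beta,\beta'$. By interpolation, the $O(h^\infty)$ estimates above hold pointwise and with rapid decay in $x$, and they pass to the periodization. In particular $\Tr A_t=O(h^\infty)$ whenever $u(t)$ lies at positive distance from $2\pi\ZZ^2$.

We also need one trace expansion. For $\varphi$ and $\sigma$ as above and $b\in C_b^\infty(\RR^2)$, the trace of $\varphi(hP)b(h\delta)$ is $\sum_cb(hc)\tau(\sigma(0,hc))$. Replacing the sum by an integral gives
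\begin{equation}\label{expansion}
\Tr\bigl(\varphi(hP)b(h\delta)\bigr)=h^{-2}\iint\varphi(s|\xi|)\,b(\xi)\,d\mu_k(s)\,d\xi+O(h^{-1}).
\end{equation}
If $b$ is even, the error is $O(1)$, since $\sigma_1$ is odd.

\subsection{The geodesic flow}

Let $\omega_j=\delta_j|\delta|^{-1}$, defined to be zero on the constants. For bounded operators on $\maH$ we write $S\equiv S'$ if
\[
\lambda^{-2}\sum_{|c|\le\lambda}\|(S-S')U^c\|^2\longrightarrow0\qquad(\lambda\to\infty).
\]
This implies that $|S-S'|^2$ has noncommutative integral zero, which is the notion of equality used in the ergodic theory of spectral triples \cite{GL,HM}.

\begin{theo}\label{egorov}
If $k$ is a rectilinear metric, then \eqref{main} holds for all $t\in\RR$ and $c\in\ZZ^2$.
\end{theo}

\begin{proof}
Let $S$ be one of the operators
\[
[k,e^{-itP}],\qquad[\omega_j,e^{-itP}],\qquad M_ce^{-itP}M_c^*-e^{-itP}e^{it\,k\,c\cdot\omega}.
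\]
It suffices to show that $\|Sb(h\delta)\|_{\HS}=o(h^{-1})$ for every real $b\in C_c^\infty(\RR^2\setminus0)$.

Suppose first that $\chi$ and $b$ are supported sufficiently near $E_0=s_0|\xi_0|$ and $\xi_0$, where $s_0$ is regular. Put $\omega^0=\xi_0/|\xi_0|$. Theorem \ref{propagation} and \eqref{kernel} show that the operators
\[
(\omega_j-\omega^0_j)A_t,\qquad M_cA_tM_c^*-e^{its_0c\cdot\omega^0}A_t,\qquad(k-s_0)A_t
\]
have Hilbert--Schmidt norm at most $C\ep\|A_0\|_{\HS}+O(1)$. For the last one we also use that $h\sqrt L$ agrees with $k(x)|hD|$ up to $O(h)$ near $\xi_0$, and that $\|(hP-E_0)A_t\|_{\HS}\le\eta\|A_0\|_{\HS}$. Combining these estimates at the times $0$ and $t$, we get
\begin{equation}\label{piece}
\|SA_0\|_{\HS}\le C\ep\|A_0\|_{\HS}+O(1).
\end{equation}
Here $C$ does not depend on $\ep$, and it is uniform for $s_0\in\spec k$ and $\xi_0$ in a fixed annulus.

For general $b$, take fine finite partitions $b^2=\sum_jb_j^2$ and $\sum_i\chi_i^2=1$, the latter near $\{s|\xi|\mid s\in\spec k,\ \xi\in\supp b\}$. Put $A^{ij}=\chi_i(hP)b_j(h\delta)$. The commutators $[\chi_i(hP),b(h\delta)]$ have bounded Hilbert--Schmidt norms, so
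\[
\|Sb(h\delta)\|^2_{\HS}=\sum_{i,j}\|SA^{ij}\|_{\HS}^2+O(h^{-1}).
\]
Choose a compact set of pairs $(s,\xi)$, with $s$ regular, which carries all but $\ep$ of the measure $b(\xi)^2d\mu_k(s)\,d\xi$. If the partitions are fine enough, \eqref{piece} applies to each $A^{ij}$ for which $\chi_i(s|\xi|)b_j(\xi)$ is nonzero somewhere on this set. By \eqref{expansion}, the remaining terms satisfy $\sum\|A^{ij}\|_{\HS}^2\le\ep h^{-2}+O(h^{-1})$. Hence $\limsup h^2\|Sb(h\delta)\|_{\HS}^2\le C\ep$, and $\ep$ is arbitrary.
\end{proof}

\subsection{The wave trace and Weyl's law}

We first consider short times, for which no hypothesis on the metric is needed.

\begin{lem}\label{short}
There is $T_0>0$, depending only on $k$, such that the following holds. If $\supp\chi\subset[1/2,2]$ and $\ep>0$, then $\Tr A_t=O(h^\infty)$ uniformly for $h^{1-\ep}\le|t|\le T_0$.
\end{lem}

\begin{proof}
By a partition of unity, we may assume that $b$ is supported in a sector of fixed small angle around a unit vector $\omega_0$. By finite speed there is $T_0$ such that, for $|t|\le T_0$, the wave \eqref{wave} lies in $\{|x|\le1\}$ and in $\{\omega_0\cdot\xi\ge|\xi|/2\}$. So it remains to estimate $u(t,0)$.

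Put $r=|t|$ and $h'=h/r\le h^\ep$. The function $r^2u(rt',rx')$ is the wave \eqref{wave} for the coefficient $k(rx')$ and the parameter $h'$, and it lies in the same set of frequencies. These coefficients are bounded with all derivatives, uniformly in $r$. For $\ell=\mp\omega_0\cdot x'$ the bracket is unchanged by the rescaling, so the proof of Lemma \ref{halfspace} applies uniformly.

At time $t'=\pm1$ the rescaled wave therefore lies in $\{\pm\omega_0\cdot x'\ge\frac13\min\spec k\}$. Its value at $x'=0$ is $O(h'^\infty)$, which is $O(h^\infty)$.
\end{proof}

\begin{theo}\label{weyl}
Let $k$ be a rectilinear metric. Then
\[
N(\lambda)=\pi\tau(k^{-2})\lambda^2+o(\lambda).
\]
If every $s$ is regular, then moreover the distribution $\Tr e^{-itP}$ is smooth outside the set
\[
\{\pm2\pi|m|/s\mid m\in\ZZ^2,\ s\in\spec k\}.
\]
\end{theo}

\begin{proof}
We begin with the second assertion. Let $t_0$ lie outside the set above. For $t$ near $t_0$, the points $ts\omega$ with $s\in\spec k$ and $|\omega|=1$ stay away from $2\pi\ZZ^2$. Theorem \ref{propagation} and a finite partition of unity give $\Tr(e^{-itP}\chi(hP))=O(h^\infty)$ near $t_0$, for every $\chi\in C_c^\infty(0,\infty)$. A dyadic decomposition of $P$ now shows that the trace and all its derivatives are bounded near $t_0$.

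\emph{The Tauberian step.} Let $b\geq0$ be even, and let $\chi\ge0$ be supported in $[1/2,2]$. Define
\[
n_b(E)=E\iint b(E\omega/s)\,s^{-2}\,d\omega\,d\mu_k(s),
\]
where $\omega$ runs over the unit circle. This is a smooth function of $E>0$, and the integral in \eqref{expansion} equals $\int\varphi\,n_b\,dE$. Consider the nondecreasing functions
\[
N_b(\lambda)=\Tr\bigl(1_{[0,\lambda]}(P)\chi(hP)b(h\delta)\bigr),\qquad N_b^0(\lambda)=h^{-2}\int_0^{h\lambda}\chi\,n_b\,dE .
\]
Suppose that, for every $\ep>0$, we have $\Tr A_t=O(h^\infty)$ when $h^{1-\ep}\le|t|\le T$. We claim that
\begin{equation}\label{tauber}
\limsup_{h\to0}\ h\,|N_b(1/h)-N_b^0(1/h)|\le C\,T^{-1}\sup(\chi n_b),
\end{equation}
with an absolute constant $C$.

By the Banach--Steinhaus theorem, the $O(1)$ error in \eqref{expansion} is bounded by $C'\|\varphi\|_{C^l}$ for some $l$, uniformly for $\varphi$ supported in $[1/2,2]$. Take $\varphi(E)=\chi(E)e^{-itE/h}$. We find that the Fourier transforms of $dN_b$ and $dN_b^0$ differ by $O(h^{-\ep l})$ for $|t|\le h^{1-\ep}$. Both are $O(h^\infty)$ on the rest of $[-T,T]$.

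Fix a positive Schwartz function $\zeta$ with integral $1$ and Fourier transform supported in $[-1,1]$, and put $\zeta_T(\lambda)=T\zeta(T\lambda)$. Then, uniformly on $\RR$,
\[
(dN_b-dN_b^0)*\zeta_T=O(h^{1-\ep(l+1)}).
\]
Both $N_b*\zeta_T$ and $N_b^0*\zeta_T$ are $O(h^\infty)$ at $\lambda=0$. Integrating over $[0,1/h]$, with $\ep$ small, shows that they differ by $o(h^{-1})$ at $\lambda=1/h$.

Any bounded nondecreasing function $f$ satisfies $|f-f*\zeta_T|\le CT^{-1}\sup(df*\zeta_T)$, because its increments over intervals of length $1/T$ obey such a bound. For $f=N_b$ and for $f=N_b^0$, this supremum is at most $h^{-1}\sup(\chi n_b)+o(h^{-1})$. This proves \eqref{tauber}.

\emph{Conclusion.} Fix $T>T_0$ and $\ep>0$. Call $\xi_0\neq0$ \emph{good} if $s_0=1/|\xi_0|$ is regular and $\xi_0$ is not parallel to a nonzero lattice vector. The good points have full measure for the measure $b\mapsto n_b(1)$. The ray $ts_0\omega_0$ of a good point misses $2\pi\ZZ^2$ for $t\ne0$. By Theorem \ref{propagation}, $\Tr A_t=O(h^\infty)$ for $T_0\le|t|\le T$, provided that $\chi$ and $b$ are supported close enough to $1$ and $\xi_0$.

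Take a compact symmetric set of good points whose complement has measure less than $\ep$, and cover it by finitely many such neighbourhoods, in a symmetric way. Choose an even function $0\le b_1\le1$ that is supported in their union and equals $1$ on the compact set. Let $0\le b_0\le1$ be an even function in $C_c^\infty(\RR^2\setminus0)$ that equals $1$ near $\supp b_1\cup\Xi_{[1/2,2]}$. Put $b_2=b_0-b_1$. Then $n_{b_2}(1)<\ep$.

Choose $0\le\chi\le1$ equal to $1$ near $1$, with support so small that it suits all the neighbourhoods and $\chi n_{b_2}\le\ep$. The function $\varphi=(1-\chi)1_{[0,1]}$ is smooth on $[0,\infty)$, and
\[
N(1/h)=\Tr\varphi(hP)+N_{b_1}(1/h)+N_{b_2}(1/h)+O(h^\infty).
\]
We apply \eqref{expansion} to the first term. By Lemma \ref{short}, we may apply \eqref{tauber} to the second term with $T$, and to the third with $T_0$. The main terms add up to
\[
h^{-2}\iint_{s|\xi|\le1}d\mu_k(s)\,d\xi=\pi\tau(k^{-2})h^{-2}.
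\]
Since $\chi n_{b_1}\le4\pi\tau(k^{-2})$, we obtain
\[
\limsup_{\lambda\to\infty}\lambda^{-1}\bigl|N(\lambda)-\pi\tau(k^{-2})\lambda^2\bigr|\le C\bigl(4\pi\tau(k^{-2})\,T^{-1}+\ep\,T_0^{-1}\bigr).
\]
Now let $T\to\infty$ and $\ep\to0$.
\end{proof}

By Theorem \ref{generic}, the flow formula \eqref{main} and the remainder $o(\lambda)$ hold for a generic smooth metric. By Example \ref{harper} they hold for every Harper metric, together with the Poisson relation of Theorem \ref{weyl}.

\end{document}
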